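\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref,times}

\title{A gap above the Delsarte--Goethals--Seidel bound for spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\begin{abstract}
For fixed strength and large dimension, linear programming cannot improve the Delsarte--Goethals--Seidel lower bound for the size of a spherical design. We combine a semidefinite constraint with an integrality argument to show that, for every strength $\tau\geq 4$, a $\tau$-design in $\Sn$ either meets this bound or exceeds it by at least $c_\tau\sqrt n$.
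\end{abstract}

\maketitle

\section{Introduction}

A nonempty finite subset $C$ of the unit sphere $\Sn\subseteq\R^n$ is a {\em spherical $\tau$-design} if every polynomial of degree at most $\tau$ has the same mean on $C$ as on $\Sn$. Delsarte, Goethals and Seidel \cite{DGS} proved that $|C|\geq B(n,\tau)$, where
\[
B(n,2e)=\binom{n+e-1}{e}+\binom{n+e-2}{e-1},\qquad
B(n,2e+1)=2\binom{n+e-1}{e}.
\]
We call $|C|-B(n,\tau)$ the {\em excess} of $C$. A design with excess zero is {\em tight}.

Tight designs are rare. Let $n\geq 4$ and $\tau\geq 4$. Bannai and Damerell \cite{BD1}, \cite{BD2} showed that a tight design must have $\tau\in\{4,5,7,11\}$, and $n=24$ if $\tau=11$. For $\tau=4,5,7$ the number $n+3$, $n+2$, $(n+4)/3$, respectively, has to be a square. Further dimensions are excluded in \cite{BMV}; see also the survey \cite{BB}.

These theorems raise the lower bound by one point. When $\tau$ is large compared with $n$, linear programming gives much more \cite{Y}, \cite{NN}. When $\tau$ is fixed and $n$ is large it gives nothing (see Section~\ref{lp}), and little is known. Boyvalenkov, Danev and Nikova \cite{BDN} gained a constant factor under the assumption that both $\tau$ and $|C|$ are odd. Cheng and Yu \cite{CY} recently proved that $5$-designs with excess at most $3$ are antipodal for $n\geq4$. Almost tight designs of even strength are the subject of a preprint by Glazyrin and Nozaki \cite{GN}. We do not use it, and for the smallest excess our results may overlap with theirs.

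This leaves the question whether the bound can be missed narrowly: for fixed $\tau\geq4$, can designs with bounded positive excess exist in infinitely many dimensions? To our knowledge this was open for every $\tau \geq 4$. For $\tau=3$ they do exist, since a regular simplex together with its negative has excess $2$. We show that for $\tau\geq4$ the answer is no.

\begin{theorem}
\label{main}
For every $\tau\geq4$ there is a constant $c_\tau>0$ such that every spherical $\tau$-design in $\Sn$ is either tight or has at least $B(n,\tau)+c_\tau\sqrt n$ points.
\end{theorem}

Hence $B(n,\tau)+c_\tau\sqrt n$ is a lower bound for all $\tau$-designs, except in the cases listed above where a tight one may exist. For the two smallest strengths the constant can be made explicit.

\begin{theorem}
\label{fourfive}
Let $\tau\in\{4,5\}$. Put $a=\sqrt{n+3}$ if $\tau=4$ and $a=\sqrt{n+2}$ if $\tau=5$, and let $b_0$ be the least odd integer larger than $a$. As $n\to\infty$, a $\tau$-design $C\subseteq\Sn$ which is not tight satisfies
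\begin{align*}
|C|&\geq \tfrac12 n(n+3)+\big(\tfrac12-o(1)\big)\max\{\sqrt n,\;b_0^2-a^2\}&&\text{if $\tau=4$},\\
|C|&\geq n(n+1)+\big(1-o(1)\big)\max\{\sqrt n,\;b_0^2-a^2\}&&\text{if $\tau=5$}.
\end{align*}
\end{theorem}

The strategy resembles the treatment of the Petersen code by Bachoc and Vallentin \cite{BV}. There too linear programming is insufficient. They use a semidefinite constraint on sums over triples, read off the inner products from the vanishing of its slack, and finish with the combinatorics of the resulting graph. We need only one sum over triples, and our slack does not vanish. It is a positive semidefinite matrix whose rank is essentially the excess. This is still enough to attach graphs to the design and to show that each has an integral eigenvalue of very large multiplicity. For sets with exactly prescribed inner products, such integrality statements go back to Neumann (see \cite{LS}), to Larman, Rogers and Seidel \cite{LRS} and to Nozaki \cite{No}.

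We do not determine the true order of the smallest positive excess. For $n=4^k$ the Kerdock line systems \cite{CCKS} give $5$-designs with excess $n$, so for $\tau=5$ the exponent $1/2$ cannot be replaced by any number larger than $1$. Our proof uses that all points have the same weight, and we claim nothing for weighted designs.

Section~\ref{kernels} introduces the reproducing kernels and reduces odd strength to the antipodal case. Section~\ref{lp} explains why linear programming cannot give our results. In Section~\ref{sdp} we derive the semidefinite constraint and its arithmetic consequence, and Section~\ref{proofs} contains the proofs of the two theorems.

\section{Kernels and antipodality of small designs}
\label{kernels}

From now on $\tau\geq4$ is fixed and $e=\lfloor\tau/2\rfloor\geq2$. Implied constants may depend on $\tau$. Let $C^\lambda_j$ be the Gegenbauer polynomials in their classical normalization \cite[Chapter 6.4]{AAR}, and put
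\[
K=\begin{cases}
C^{n/2}_e+C^{n/2}_{e-1}&\text{if $\tau=2e$},\\
C^{n/2}_e&\text{if $\tau=2e+1$},
\end{cases}
\qquad h=K(1).
\]
For the uniform probability measure on $\Sn$, the function $K(x\cdot y)$ is the reproducing kernel of the polynomials of degree at most $e$ in the first case. In the second case it is that of the homogeneous polynomials of degree $e$. See \cite{DGS}. Thus $B(n,2e)=h$ and $B(n,2e+1)=2h$. In both cases $n^e/e!\leq h=O(n^e)$.

For a $\tau$-design $C$ the reproducing property becomes an identity for sums over triples:
\begin{equation}
\label{triple}
\frac1{|C|}\sum_{z\in C}K(x\cdot z)K(z\cdot y)=K(x\cdot y)\qquad(x,y\in C).
\end{equation}
So the matrix $\big(K(x\cdot y)/|C|\big)_{x,y\in C}$ is an orthogonal projection of rank $h$.

The coefficients of $K$ are polynomials in $n$ with rational coefficients. The explicit formula for $C^\lambda_j$ shows that, coefficient by coefficient,
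\begin{equation}
\label{hermite}
H_n(u):=e!\,n^{-e/2}K(u/\sqrt n)\longrightarrow H(u)\qquad(n\to\infty),
\end{equation}
where $H$ is the monic Hermite polynomial of degree $e$. It satisfies $H''-uH'+eH=0$ and has $e$ simple real zeros.

For odd strength we use Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ}. For subspaces $S,T\subseteq\R^N$, let $ST$ be the span of the coordinatewise products, and let $\St(S)=\{\varphi\in\R^N:\varphi S\subseteq S\}$. The theorem says that for nonzero $S$ and $T$,
\begin{equation}
\label{kneser}
\dim ST\geq\dim S+\dim T-\dim\St(ST).
\end{equation}

\begin{proposition}
\label{antipodal}
A spherical $(2e+1)$-design $C\subseteq\Sn$ with $e\geq2$ and excess less than $n-1$ satisfies $C=-C$.
\end{proposition}

\begin{proof}
Let $V^j\subseteq\R^C$ consist of the restrictions of the homogeneous polynomials of degree $j$. By the design property $V^e$ is orthogonal to $V^{e+1}$.

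The space $\St(V^{e+1})$ is a subalgebra of $\R^C$ containing the constants. So it is spanned by the indicator functions of the blocks of a partition of $C$. Let $\Gamma$ be a block, let $d$ be the dimension of its span, and let $r=\dim V^e|_\Gamma$. The spaces $V^e|_\Gamma$ and $V^{e+1}|_\Gamma$ are orthogonal, and the stabilizer of the latter consists of the constants. Hence \eqref{kneser} gives
\[
|\Gamma|\geq r+\dim V^{e+1}|_\Gamma\geq 2r+d-1 .
\]
The principal submatrix on $\Gamma$ of the projection in \eqref{triple} has rank $r$, eigenvalues at most $1$ and trace $|\Gamma|h/|C|$. Therefore $|\Gamma|\leq r|C|/h$. Since $r\leq\binom{d+e-1}{e}$ and $e\geq 2$, we obtain
\[
d-1\leq\frac rh\,(|C|-2h)<\frac{d(d+1)}{n(n+1)}\,(n-1).
\]
The sequence $(d-1)/(d(d+1))$ is nonincreasing for $d\geq2$, and $d\leq n$. So $d=1$. As $|\Gamma|\geq2$, the block $\Gamma$ is an antipodal pair.
\end{proof}

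\section{Linear programming bounds}
\label{lp}

Let $Q_j=C^{n/2-1}_j/C^{n/2-1}_j(1)$. We recall the linear programming bound for designs.

\begin{theorem}[\cite{DGS}]
\label{lpbound}
Let $F=\sum_j f_jQ_j$ be a polynomial such that
\begin{enumerate}
\item[(a)] $f_0>0$,
\item[(b)] $f_j\leq0$ for $j>\tau$,
\item[(c)] $F(t)\geq0$ for $t\in[-1,1]$.
\end{enumerate}
Then every $\tau$-design in $\Sn$ has at least $F(1)/f_0$ points.
\end{theorem}

For large $n$ no such $F$, of any degree, gives more than $B=B(n,\tau)$. This is an instance of the method of test functions (see \cite{NN}). We include the short argument, which is not needed later.

Let $r_1,\ldots,r_e$ be the zeros of $K$, and let $\epsilon=\tau-2e$. The Gauss--Radau formula ($\epsilon=0$) and the Gauss--Lobatto formula ($\epsilon=1$) provide weights $\omega_i>0$ such that
\[
\beta_j=1+\epsilon(-1)^j+\sum_{i=1}^e\omega_iQ_j(r_i)
\]
satisfies $\beta_0=B$ and $\beta_1=\dots=\beta_\tau=0$. If $\epsilon=1$, then by symmetry $\beta_j=0$ for all odd $j$.

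Laplace's formula says that $Q_j(t)$ is the mean of $(t+\sqrt{t^2-1}\,\xi)^j$, where $\xi$ is a coordinate of a uniform point of $S^{n-2}$. The base has modulus at most $1$, and also at most $(t^2+\xi^2)^{1/2}$. By \eqref{hermite} we have $r_i=O(n^{-1/2})$. Hence $Q_j(r_i)=O(n^{-e-1/2})$ uniformly in $j>2e$. Since $\sum_i\omega_i=O(n^e)$, all $\beta_j$ are nonnegative for large $n$. Then (b) and (c) give
\[
F(1)\leq F(1)+\epsilon F(-1)+\sum_i\omega_iF(r_i)=\sum_jf_j\beta_j\leq Bf_0 .
\]

\section{Semidefinite constraints}
\label{sdp}

Let $C$ be a $\tau$-design which is not tight, and which is antipodal if $\tau$ is odd. For even $\tau$ let $X=C$. For odd $\tau$ let $X$ contain one point from each antipodal pair. Write
\[
M=|X|=h+m .
\]
So $m\geq1$, and the excess of $C$ is $m$ or $2m$. All matrices below are indexed by $X$. We write $G$ for the Gram matrix of $X$, $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\|\cdot\|_1$ for the sum of the singular values.

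\begin{proposition}
\label{slack}
There is a positive semidefinite matrix $Z$ of rank $m$ with unit diagonal such that
\begin{equation}
\label{slack eq}
K(x\cdot y)+mZ_{xy}=0\qquad\text{for all distinct $x,y\in X$.}
\end{equation}
\end{proposition}

\begin{proof}
For odd $\tau$ the summand in \eqref{triple} is even in $z$. So in both cases \eqref{triple} holds with $X$ in place of $C$, and $P=(K(x\cdot y)/M)$ is an orthogonal projection of rank $h$ with diagonal entries $h/M$. Take $Z=\frac Mm(I-P)$.
\end{proof}

For a tight design all inner products are zeros of $K$. Equation \eqref{slack eq} says that they now lie near these zeros, and that their deviations are governed by a matrix of small rank. The next lemma lets us exploit this. It rests on the classical fact that the nonzero eigenvalues of an integer matrix have an integral product.

\begin{lemma}
\label{integer}
Let $A$ be the adjacency matrix of a graph with $M$ vertices. Let $k$ be real with $|k|\leq M$, let $\kappa$ be an integer nearest to $k$, and let $\rho=\rank(A+\kappa I)$. Suppose that $A+kI=L+R$ with real symmetric matrices $L$ and $R$, and let $r=\rank L$. Then
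\begin{enumerate}
\item[(a)] $\rho\leq r+r\log_2(2M)+3\|R\|_1$,
\item[(b)] $k-\kappa$ is an eigenvalue of $R$ with multiplicity at least $M-\rho-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $\rho>r$. Let $s_1\geq s_2\geq\cdots$ be the singular values of $A+\kappa I=L+R+(\kappa-k)I$. They are at most $2M$, and Weyl's inequality gives $s_{r+j}\leq\frac12+s_j(R)$. Up to sign, $s_1\cdots s_\rho$ is the lowest nonzero coefficient of the characteristic polynomial of $A+\kappa I$. So it is at least $1$. Using $\log_2(\frac12+s)\leq-1+3s$ for $s\geq0$, we find
\[
0\leq\sum_{j=1}^\rho\log_2s_j\leq r\log_2(2M)-(\rho-r)+3\|R\|_1 .
\]
For (b), note that $R$ acts as the scalar $k-\kappa$ on $\ker(A+\kappa I)\cap\ker L$.
\end{proof}

We now define the numbers $k$ to which the lemma will be applied. Suppose that $K+m$ has distinct zeros $t_1,\ldots,t_e$, and put
\begin{equation}
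\label{ki}
k_i=\prod_{j\neq i}\frac{1-t_j}{t_i-t_j}=\frac{K(1)+m}{(1-t_i)K'(t_i)},
\qquad
\sigma(n,m)=\sum_{i=1}^ek_i^2 .
\end{equation}
Since $\sigma$ is symmetric in the $t_i$, it is a rational function of $n$ and $m$ with rational coefficients. Its denominator divides a power of the product of the discriminant and the leading coefficient of $K+m$. For $m=0$ the $k_i$ are the ratios which occur in \cite{LRS} and \cite{No}.

\begin{theorem}
\label{near integer}
Fix an integer $p\geq1$, and let $n$ be sufficiently large in terms of $\tau$ and $p$. If $X$ is as above, with $m\leq\sqrt n$ and $m^p\leq n/(4(p+1)e!)$, then
\[
\dist\big(\sigma(n,m),\Z\big)=O_p\big(m^{p+1}\,n^{\,e-1-(p+1)e/2}\big).
\]
\end{theorem}

\begin{proof}
By \eqref{hermite} and Rouch\'e's theorem there is a $w_0>0$ with the following property. For large $n$ and complex $|w|\leq w_0$, the polynomial $H_n+w$ has exactly one zero $u_i(w)$ in each of $e$ fixed discs. These discs are centered at the zeros of $H$ and have disjoint closures. The functions $u_i$ are holomorphic, and real for real $w$. Expand the Lagrange polynomials:
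\begin{equation}
\label{lagrange}
\ell_i(u;w)=\prod_{j\neq i}\frac{u-u_j(w)}{u_i(w)-u_j(w)}
=\sum_{j\geq0}\sum_{l=0}^{e-1}c_{ijl}\,w^ju^l .
\end{equation}
The $c_{ijl}$ are real, and Cauchy's estimate gives $c_{ijl}=O(w_0^{-j})$ uniformly in $n$.

Put $\theta=e!\,m\,n^{-e/2}$, which tends to $0$. The zeros of $K+m$ are $t_i=u_i(\theta)/\sqrt n$. Therefore
\[
k_i=\ell_i(\sqrt n;\theta)=O\big(n^{(e-1)/2}\big).
\]
For distinct $x,y\in X$, equation \eqref{slack eq} says that $\sqrt n\,x\cdot y$ is a zero of $H_n+\theta Z_{xy}$, and $|Z_{xy}|\leq1$. Let $A_i$ be the adjacency matrix of the graph in which $x$ and $y$ are joined when this zero is $u_i(\theta Z_{xy})$. Then the entry $(x,y)$ of $A_i+k_iI$ is $\ell_i(\sqrt n\,x\cdot y;\theta Z_{xy})$, both on and off the diagonal. Hence
\begin{equation}
\label{schur}
A_i+k_iI=\sum_{j\geq0}\sum_{l=0}^{e-1}c_{ijl}\,\theta^j\,n^{l/2}\;Z^{\circ j}\circ G^{\circ l}.
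\end{equation}
By Schur's product theorem $Z^{\circ j}\circ G^{\circ l}$ is positive semidefinite. It has trace $M$ and rank at most $m^jn^l$. Let $L_p$ be the part of \eqref{schur} with $j\leq p$, and let $R_p$ be the rest. Then
\[
\rank L_p\leq2(p+1)m^pn^{e-1},\qquad
\|R_p\|_1=O_p\big(M\,n^{(e-1)/2}\theta^{p+1}\big).
\]

Let $\kappa_i$ be an integer nearest to $k_i$. Recall that $n^e/e!\leq M=O(n^e)$. Since $m\leq\sqrt n$, we have $\rank L_1=O(Mn^{-1/2})$ and $\|R_1\|_1=O(Mn^{-1/2})$. So Lemma~\ref{integer}(a), applied to $L_1+R_1$, shows that $\rank(A_i+\kappa_iI)\leq M/4$ for large $n$.

The assumption on $m^p$ gives $\rank L_p\leq M/2$. Lemma~\ref{integer}(b), applied to $L_p+R_p$, now yields
\[
|k_i-\kappa_i|\leq4\|R_p\|_1/M=O_p\big(n^{(e-1)/2}\theta^{p+1}\big).
\]
Hence $\sigma(n,m)-\sum_i\kappa_i^2=O_p(n^{e-1}\theta^{p+1})$, as claimed.
\end{proof}

\section{Proof of the gap theorems}
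\label{proofs}

It remains to show that $\sigma(n,m)$ cannot be as close to an integer as Theorem~\ref{near integer} demands. The first lemma handles large $m$, and the second handles bounded $m$.

\begin{lemma}
\label{expansion}
There are polynomials $q_0,q_1\in\Q[n]$ and a constant $\gamma>0$, depending only on $\tau$, such that uniformly for $1\leq m\leq\sqrt n$, as $n\to\infty$,
\[
\sigma(n,m)=q_0(n)+mq_1(n)+(\gamma+o(1))\frac{m^2}{n}+O\Big(\frac mn\Big).
\]
\end{lemma}

\begin{proof}
We keep the notation of \eqref{lagrange}. The function
\[
\phi_n(w)=n^{1-e}\sum_i\ell_i(\sqrt n;w)^2
\]
is holomorphic and uniformly bounded for $|w|\leq w_0$, and $\sigma(n,m)=n^{e-1}\phi_n(\theta)$. Taylor expansion gives
\[
\sigma(n,m)=\sigma_0(n)+m\sigma_1(n)+m^2\sigma_2(n)+O(m^3n^{-1-e/2}).
\]
The error term is $o(m^2/n)$. The $\sigma_j$ are Taylor coefficients at $m=0$ of an element of $\Q(n,m)$, so they lie in $\Q(n)$. Let $q_0$ and $q_1$ be the polynomial parts of $\sigma_0$ and $\sigma_1$. Then $\sigma_j-q_j=O(1/n)$ for $j=0,1$.

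Moreover, $n\sigma_2(n)$ is $(e!)^2$ times the coefficient of $w^2$ in $\phi_n$. Near $w=0$, the functions $\phi_n$ converge uniformly to $\phi(w)=\sum_vH'(v)^{-2}$, where $v$ runs through the zeros of $H+w$. The residues of $1/((H+w)H')$ sum to zero. At a zero $\xi$ of $H'$ we have $H''(\xi)=-eH(\xi)$. Therefore
\[
\phi(w)=\frac1e\sum_{H'(\xi)=0}\frac1{H(\xi)\,(H(\xi)+w)} .
\]
The coefficient of $w^2$ is $\frac1e\sum_\xi H(\xi)^{-4}$. It is positive because $H'$ has $e-1\geq1$ zeros and all of them are real.
\end{proof}

\begin{lemma}
\label{pole}
For fixed $m>0$ the rational function $n\mapsto\sigma(n,m)$ is not a polynomial.
\end{lemma}

\begin{proof}
We replace $n$ by a real parameter $\nu>0$ and write $K_\nu$ for $K$. This polynomial has degree $e$ and positive leading coefficient, and $K_\nu(1)>0$. Let $\Omega$ be the open set of all $\nu>0$ for which $K_\nu+m$ has $e$ distinct real zeros. By \eqref{hermite}, $\Omega$ contains all large $\nu$.

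If $\nu\in\Omega$, then $K_\nu$ has a critical value below $-m$. As $\nu\to0$, the polynomial $K_\nu/\nu$ converges to a polynomial of degree $e$, because $C^\lambda_j/\lambda$ tends to $2/j$ times the $j$-th Chebyshev polynomial for $j\geq1$. So all critical values of $K_\nu$ tend to $0$, and $\Omega$ contains no small $\nu$.

Hence there is a $\nu_0>0$ with $\nu_0\notin\Omega$ and $(\nu_0,\infty)\subseteq\Omega$. As $\nu$ decreases to $\nu_0$, the zeros $t_i$ stay real and bounded, and two of them merge. So $K_\nu'(t_i)\to0$ for some $i$. The numerator $K_\nu(1)+m$ in \eqref{ki} exceeds $m$, so $|k_i|\to\infty$. All $k_j$ are real, and thus $\sigma(\nu,m)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The excess is an integer, so finitely many dimensions can be absorbed into $c_\tau$. It suffices to find $c\in(0,1)$ such that, for large $n$, no design has positive excess at most $c\sqrt n$. Suppose that $C$ is such a design. If $\tau$ is odd, then $C$ is antipodal by Proposition~\ref{antipodal}. So Section~\ref{sdp} applies, with $1\leq m\leq c\sqrt n$.

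Let $D$ be a common denominator of the coefficients of $q_0$ and $q_1$. Choose $c$ with $c^2<1/(12\,e!)$ and $2D\gamma c^2<1$. Theorem~\ref{near integer} with $p=2$ shows that $\sigma(n,m)$ is within $o(m^2/n)$ of an integer. By Lemma~\ref{expansion}, some number of the form
\[
\frac Dn\Big((\gamma+o(1))\,m^2+O(m)\Big)
\]
is then an integer. There is an $m_0$, depending only on $\tau$, such that for $m\geq m_0$ and large $n$ this number lies between $D\gamma m^2/(2n)$ and $2D\gamma m^2/n$. These bounds lie strictly between $0$ and $1$, a contradiction.

Now fix one of the finitely many $m<m_0$. Write $\sigma(n,m)=q(n)+g(n)$, where $q\in\Q[n]$ and $g$ is a rational function vanishing at infinity. By Lemma~\ref{pole}, $g\neq0$. So $|g(n)|$ has exact order $n^{-l}$ for some $l\geq1$. If $D'$ is a common denominator of the coefficients of $q$, then
\[
D'\dist(\sigma(n,m),\Z)\geq\dist(D'\sigma(n,m),\Z)=D'|g(n)|
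\]
for large $n$. Choose $p$ with $e-1-(p+1)e/2<-l$. For large $n$ this contradicts Theorem~\ref{near integer}.
\end{proof}

For $e=2$ the remainder in \eqref{schur} can be made positive semidefinite. This gives a sharper condition, valid in a longer range. For $m=0$ its counterpart is the classical requirement that $a$ be an odd integer.

\begin{proposition}
\label{window}
Let $\tau\in\{4,5\}$ and let $a$ be as in Theorem~\ref{fourfive}. Consider a sequence of $\tau$-designs with $n\to\infty$ and excess $m$ (for $\tau=4$) or $2m$ (for $\tau=5$), where $1\leq m=o(n^{3/4})$. For large $n$ there is a positive odd integer $b$ with
\[
1\leq b^2-a^2-2m\leq(4+o(1))\,\frac{m(m+1)}n .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{antipodal} we are in the setting of Section~\ref{sdp}. We have
\[
K(t)=\tfrac12n(n+2)t^2-\tfrac12n\quad(\tau=5),\qquad
K(t)=\tfrac12n(n+2)t^2+nt-\tfrac12n\quad(\tau=4).
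\]
Define $U$ and $\eta$ by
\[
U=G,\ \ \eta=\frac{2m}n\quad(\tau=5),\qquad
U=\frac{(n+2)G+J}{n+3},\ \ \eta=\frac{2m(n+2)}{n(n+3)}\quad(\tau=4).
\]
In both cases $U$ is positive semidefinite, with unit diagonal and rank at most $n+1$. Equation \eqref{slack eq} becomes
\[
a^2U_{xy}^2=1-\eta Z_{xy}\qquad(x\neq y).
\]
Join distinct $x$ and $y$ when $U_{xy}>0$, and let $A$ be the adjacency matrix. Put $a'=a/\sqrt{1-\eta}$ and $k=(a'+1)/2$. Write $(1-z)^{-1/2}=\sum_j\alpha_jz^j$. All $\alpha_j$ are positive, and $\alpha_1=1/2$, $\alpha_2=3/8$. Comparing entries gives $A+kI=L+R$, with
\[
L=\frac12\Big(J+aU+\frac{a\eta}2\,U\circ Z\Big),\qquad
R=\frac a2\sum_{j\geq2}\alpha_j\eta^j\;U\circ Z^{\circ j}.
\]
Here $\rank L\leq1+(n+1)(m+1)=o(M/\log M)$. The matrix $R$ is positive semidefinite with trace $(\frac3{16}+o(1))a\eta^2M$, which is $o(M)$.

Let $\kappa$ be an integer nearest to $k$. By both parts of Lemma~\ref{integer}, $k-\kappa$ is an eigenvalue of $R$ with multiplicity $(1-o(1))M$. So the odd integer $b=2\kappa-1$ satisfies $0\leq a'-b\leq(\frac38+o(1))a\eta^2$. Therefore
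\[
0\leq a'^2-b^2\leq(3+o(1))\,\frac{m^2}n .
\]
On the other hand, in both cases
\[
a'^2=a^2\Big(1+\eta+\frac{\eta^2}{1-\eta}\Big)=a^2+2m+(4+o(1))\,\frac{m(m+1)}n .
\]
Subtracting, we see that the integer $b^2-a^2-2m$ is positive and obeys the stated upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourfive}]
Let $m$ be the excess for $\tau=4$ and half the excess for $\tau=5$. We have to show that $m\geq(\frac12-o(1))\max\{\sqrt n,\,b_0^2-a^2\}$. Since $b_0^2-a^2\leq4a+4$, we may assume $m\leq5\sqrt n$. Then Propositions~\ref{antipodal} and~\ref{window} apply.

Comparing the two ends of the inequality in Proposition~\ref{window} gives $m\geq(\frac12-o(1))\sqrt n$. Its left half shows that $b>a$, so $b\geq b_0$. Its right half then gives $2m\geq b_0^2-a^2-O(1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{NN} S. Nikova, V. Nikov, {\em Improvement of the Delsarte bound for $\tau$-designs when it is not the best bound possible}, Des. Codes Cryptogr. 28 (2003), 201--222.
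\end{thebibliography}

\end{document}
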